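\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\Sch{{\rm Sch}}
\def\osc{\mathop{\rm osc}}
\def\ep{\varepsilon}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\title{The Christoffel problem in $\H^{n+1}$ and the Nirenberg problem:\\ a uniform equivalence and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Keywords: Christoffel problem, Nirenberg problem, Schouten tensor, horospherical ovaloid, a priori estimates.

\begin{abstract}
Espinar, Gálvez and Mira showed that a conformal metric on $\S^n$ gives a solution of the Christoffel problem in $\H^{n+1}$ after a large dilation, whose size depends on the metric. We determine when the dilation can be controlled by the scalar curvature $S$ alone. For $n=2$ we bound the traceless Schouten tensor of every conformal metric by any Hölder seminorm of $S$; if $S\geq0$, the bound $\frac\pi4\max|\nabla S|$ holds. For $n=3$ and $S\geq 0$ we bound it by four derivatives of $S$, and we show that both the sign and the number of derivatives are necessary. As a consequence, under a gradient condition and without any symmetry, the Christoffel and Nirenberg problems have exactly the same solutions. For every $n\geq 4$ we show that no dilation depending only on $S$ is sufficient, although the estimate remains true for $S\ge0$ below twice the energy of the round sphere.
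\end{abstract}

\section{Introduction}

The classical Christoffel problem asks for a convex hypersurface in $\R^{n+1}$ whose mean curvature radius is a given function of the unit normal. The associated equation is linear, and the whole difficulty is to decide \emph{from the data} whether its solution describes a convex hypersurface \cite{Fir,GuMa}.

Espinar, Gálvez and Mira \cite{EGM} formulated the hyperbolic version: \emph{given $C:\S^n\to\R_+$, find an immersion $\phi:\S^n\to\H^{n+1}$ with principal curvatures $\kappa_i<1$ (a horospherical ovaloid), whose hyperbolic Gauss map is the identity, and whose curvature radii $\mathcal R_i=1/(1-\kappa_i)$ have mean $C$.} When $\phi$ exists, $C$ is called a \emph{Christoffel function}. Their main theorem has two halves. The horospherical metric of a solution is a conformal metric on $\S^n$ of scalar curvature $n(n-1)(1-2C)$. Conversely, if $g$ is a conformal metric of scalar curvature $S$, there is $\tau_0=\tau_0(g)$ such that for $\tau\geq\tau_0$ the metric $\tau^2g$ comes from a solution $\phi_\tau$ for the function
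\begin{equation}\label{Ctau}
C_\tau[S]=\frac12\Big(1-\frac{S}{\tau^2n(n-1)}\Big).
\end{equation}
The number $\tau_0$ is obtained by compactness from the unknown metric $g$. So the theorem does not tell whether a given $C$ is a Christoffel function, even if the corresponding Nirenberg problem is known to be solvable.

Later existence results concern the variant with $\kappa_i>1$, and rest on constant rank theorems. L.~Chen \cite{Ch} solved that variant in all dimensions for even data satisfying a second order convexity condition; see \cite{LuWe,HLX,LXZ} for related equations and more general rank theorems. These arguments preserve convexity along a deformation. They do not apply to an arbitrary solution of the Nirenberg problem.

Our first aim is to replace $\tau_0(g)$ by a quantity computed from $S$. Let $\|E_g\|$ be the maximum over $\S^n$ of the moduli of the eigenvalues, relative to $g$, of the traceless Schouten tensor of $g$. Norms of $S$ refer to the standard metric $g_0$, and $[S]_\alpha$ is the Hölder seminorm, $0<\alpha\le1$. In Theorem \ref{main} we prove that \emph{every conformal metric satisfies $\|E_g\|\leq\mathcal N(S)$, where}
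\[
\mathcal N(S)=\left\{\begin{array}{ll}
c_\alpha[S]_\alpha&\text{if } n=2,\\[1mm]
\frac\pi4\max|\nabla S|&\text{if } n=2 \text{ and } S\geq0,\\[1mm]
c\,\|\nabla S\|_{C^3}&\text{if } n=3\text{ and } S\geq0,
\end{array}\right.
\]
\emph{and that $\phi_\tau$ solves the Christoffel problem whenever $\tau^2>\frac{\max S}{n(n-1)}+2\mathcal N(S)$.} No symmetry, nondegeneracy or volume bound is assumed. A similar statement holds in every dimension for $S\geq 0$, provided $\int S^{n/2}dV_g$ stays below twice its value on the round sphere. In particular the dilation can often be dropped. For instance, if $n=2$, $C\le1/2$ and $\pi\max|\nabla C|<\min C$, the two problems have the same solutions.

The second aim is to show that this range is the right one (Theorem \ref{sharp}). For $n=2$ one cannot take $\alpha=0$. For $n=3$ the estimate fails in every $C^k$ norm if $S$ may change sign, and it fails in $C^{3,\alpha}$, $\alpha<1$, if $S\geq0$. For each $n\geq4$ there is a smooth $S>0$ whose solutions admit no common $\tau_0$. Moreover, for $n\ge4$ no norm of $S$ controls the dilation even if one is allowed to choose the best solution.

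Let us compare with what is known on the Nirenberg problem. For $n=2,3$ and curvature functions bounded away from zero, solutions blow up at no more than one point \cite{Han,CGY,ScZh,Li1}. This phenomenon underlies our estimates, and our three-dimensional argument follows the Pohozaev strategy of \cite{ScZh,Li1}. What we add is a linear bound on the whole curvature tensor, whose constant is unaffected when $S$ vanishes or, for $n=2$, changes sign. It may be seen as a pointwise conformal counterpart of the $L^2$ almost-Schur inequality \cite{DLT}, which requires ${\rm Ric}\geq0$. For $n\geq4$, two-point blow-up with varying curvature functions was found in \cite{Li2} and refined in \cite{LNW}. Solutions of unbounded energy were constructed in \cite{ChLn} for $n\geq7$ and, for a fixed function, in \cite{WeYa} for $n\geq5$. Our examples for $n\geq4$ use the standard reduction method, as in \cite{WeYa,LNW}. Their new features are that \emph{all} solutions degenerate in one example, and that $n=4$ is covered with a fixed function in the other.

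The paper is organized as follows. Section 2 collects the tools on metrics with bounded Schouten tensor. Sections 3 and 4 contain the estimates for $n=2$ and $n\geq3$. Section 5 proves the main theorem and gives applications, and Section 6 contains the counterexamples.

\section{Conformal metrics with bounded Schouten tensor}

All metrics on $\S^n$ are smooth and conformal to $g_0$. We write $a\lesssim b$ for an inequality up to a constant factor that does not depend on the term of the sequence or family under consideration.

\subsection*{Regularity of the hypersurface}

The Schouten tensor of $g=e^{2\rho}g_0$ is, for all $n\geq2$,
\[
\Sch_g=-\nabla^2\rho+d\rho\otimes d\rho+\tfrac12(1-|\nabla\rho|^2)g_0 .
\]
Its eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ relative to $g$ add up to $S/(2(n-1))$. We let $E_g$ be its traceless part, $|E_g|$ the operator norm relative to $g$, and $\|E_g\|=\max|E_g|$. Thus
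\begin{equation}\label{lam}
\frac{|E_g|}{n-1}\leq\lambda_n-\frac{S}{2n(n-1)}\leq|E_g| .
\end{equation}
Both $S$ and $\|E_g\|$ are divided by $\tau^2$ when $g$ is replaced by $\tau^2g$. We use the following result of \cite[Sections 4 and 5]{EGM}. In the hyperboloid model, put
\begin{equation}\label{rep}
\phi_\tau=\frac{\tau e^\rho}{2}\Big(1+\frac{e^{-2\rho}}{\tau^2}(1+|\nabla\rho|^2)\Big)(1,x)+\frac{e^{-\rho}}{\tau}(0,-x+\nabla\rho).
\end{equation}
\emph{If $\lambda_n<\tau^2/2$ on $\S^n$, then $\phi_\tau$ solves the Christoffel problem for $C_\tau[S]$, with horospherical metric $\tau^2g$ and radii $\mathcal R_i=1/2-\lambda_i/\tau^2$. Every solution for $C_\tau[S]$ arises in this way.}

We also recall that ${\rm div}_gE_g=dS/(2n)$. Hence, for a conformal vector field $X$ and a smooth domain $\mathcal U$ with outer unit normal $N$,
\begin{equation}\label{flux}
\int_{\mathcal U}X(S)\,dV_g=2n\int_{\partial\mathcal U}E_g(X,N)\,dA_g .
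\end{equation}
The case $\mathcal U=\S^n$ is the Kazdan--Warner identity.

\subsection*{Möbius charts}

A \emph{chart} will be a conformal diffeomorphism $\R^n\cup\{\infty\}\to\S^n$. We identify functions and metrics with their pullbacks. Writing $g=f^{-2}|dx|^2$, we have
\begin{equation}\label{flat}
g^{-1}\Sch_g=f\nabla^2f-\tfrac12|\nabla f|^2I,\qquad
\Delta f=\frac1f\Big(\frac{S}{2(n-1)}+\frac n2|\nabla f|^2\Big).
\end{equation}
A dilation and a special conformal transformation show that each point is the origin of a \emph{normalized} chart, one in which $f(0)=1$ and $\nabla f(0)=0$.

\begin{lem}\label{ode}
Suppose that $|\lambda_i|\leq\Lambda$ everywhere, and that $f,1/f,|\nabla f|\leq A$ at $x_0$. Then $f,1/f,|\nabla f|\leq2A$ and $|\nabla^2f|\leq c(A,\Lambda)$ on a ball $B_r(x_0)$, with $r=r(A,\Lambda)>0$.
\end{lem}
\begin{proof}
Integrate $|\nabla^2f|\leq(\Lambda+|\nabla f|^2/2)/f$ along rays from $x_0$.
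\end{proof}

For a homogeneous harmonic quadratic polynomial $P$ with $|P|\leq1$ on the unit sphere, let $m_P(s)=s^{-2}\int_{|\theta|=1}f(s\theta)P(\theta)\,d\theta$. The limits $m_P(0)$ determine the traceless part of $\nabla^2f(0)$.

\begin{lem}\label{dini}
With constants that depend only on $n$ and $\alpha$, and not on the chart,
\[
|m_P(r)-m_P(0)|\lesssim\int_0^r\osc_{\partial B_s}\Delta f\,\frac{ds}s,
\qquad
\int_0^\infty\osc_{\partial B_s}S\,\frac{ds}s\lesssim[S]_\alpha .
\]
\end{lem}
\begin{proof}
We have $(s^{n+3}m_P')'=s^{n+1}\int\Delta f(s\theta)P(\theta)\,d\theta$, and $P$ has mean zero. Two integrations give the first inequality. In any chart $g_0=4t^2(t^2+|x-a|^2)^{-2}|dx|^2$ for some $t>0$ and $a\in\R^n$. With $\sigma^2=t^2+|a|^2$, the $g_0$-diameter of $\partial B_s$ is therefore $\lesssim\min(s/\sigma,\sigma/s)$. This gives the second one.
\end{proof}

\subsection*{Two compactness lemmas}

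\begin{lem}\label{blow}
Let $\|E_{g_j}\|=1$ and $S_j\to0$ in $C^{0,\alpha}(\S^n)$, and use normalized charts at maximum points of $|E_{g_j}|$. Along a subsequence:
\begin{enumerate}
\item[(i)] near the origin, $g_j$ converges in $C^1$ to a smooth metric $g_\infty$ of zero scalar curvature, and $|E_{g_\infty}|(0)=1$;
\item[(ii)] there is $q\in\R^n\cup\{\infty\}$ such that the derivatives of every order of the charts are locally uniformly bounded away from $q$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{ode} gives a limit, which is smooth by \eqref{flat}. It also gives $\osc_{\partial B_s}\Delta f_j\lesssim s+\osc_{\partial B_s}S_j$ for small $s$. By Lemma \ref{dini}, $|m_P^j(r)-m_P^j(0)|\lesssim r+o(1)$. Letting $j\to\infty$ and then $r\to0$, we see that the traceless Hessians at $0$ converge to that of the limit. For (ii), write each chart as a map $x\mapsto t_jx$, $0<t_j\leq1$, composed on both sides with isometries of the round sphere, and let the isometries converge.
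\end{proof}

A conformal metric on $\R^n$ of constant positive scalar curvature, and of finite area if $n=2$, extends to a round metric on $\R^n\cup\{\infty\}$ \cite{CGS,ChLi}. We call this the Liouville theorem.

\begin{lem}\label{comp}
Let $\|E_{g_j}\|$ be bounded, and let $S_j\to S$ uniformly, where $S$ is smooth and positive. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $g_j$ converges in $C^1$ to a metric of scalar curvature $S$.
\item[(ii)] $dV_{g_j}$ converges to an atom at a point $x_\infty$, and suitable Möbius pullbacks of $g_j$ converge in $C^1(\S^n)$ to a round metric. If $n\geq3$ and $S_j\to S$ in $C^2$, then $\nabla S(x_\infty)=0$ and $\Delta S(x_\infty)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x_j\to x_\infty$ be maximum points of $\rho_j$. Since $\Sch_{g_j}\geq g_0/2$ at $x_j$, the numbers $t_j=e^{-\rho_j(x_j)}/2$ are bounded above. If they are bounded away from $0$, the Harnack inequality and elliptic estimates give (i).

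Suppose $t_j\to0$. Take stereographic coordinates $x$ centered at $x_j$ and put $x=t_jy$. In the chart $y$ we have $f_j\geq1=f_j(0)$. By the Harnack inequality, $f_j$ subconverges in $C^1_{\rm loc}(\R^n)$. The limit is $1+c|y|^2$, $c>0$, by the Liouville theorem; for $n=2$ the areas are bounded by Gauss--Bonnet. In the inverted chart the limit is smooth and positive at the origin. Lemma \ref{ode}, applied there at a fixed point close to the origin, extends the convergence across $y=\infty$. In particular $dV_{g_j}\lesssim(1+|y|)^{-2n}dy$.

For the last assertion, the Kazdan--Warner identity for translations gives $\int\nabla S_j(t_jy)\,dV_{g_j}=0$, so $\nabla S(x_\infty)=0$. If $\xi_j\to0$ is the barycenter of $dV_{g_j}$, the identity for dilations about $\xi_j$ gives
\[
\int(y-\xi_j)\cdot\frac{\nabla S_j(t_jy)-\nabla S_j(0)}{t_j}\,dV_{g_j}=0 .
\]
For $n\geq3$, dominated convergence yields $\Delta S(x_\infty)=0$.
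\end{proof}

\section{The two-dimensional estimates}

In this section $g=e^{2u}|dz|^2$ and $K=S/2$, so that $-\Delta u=Ke^{2u}$.

\subsection*{An explicit bound}

The next lemma is a sharp extension theorem of Ohsawa--Takegoshi type, proved by the method of Berndtsson and Lempert \cite{BeLe}. It relies on Berndtsson's theorem \cite[Theorem 1.1]{Ber}: if $\Phi(t,z)$ is plurisubharmonic on a pseudoconvex domain, and $B_t$ is the Bergman kernel of the slice at $t$ with weight $e^{-\Phi(t,\cdot)}$, then $\log B_t(z,z)$ is plurisubharmonic or identically $-\infty$. Put
\[
d\sigma=\frac{dA}{|z|(1+|z|^2)},\qquad \sigma(\C)=\pi^2 .
\]

\begin{lem}\label{OT}
If $h$ is smooth, subharmonic and bounded below on $\C$, there is an entire function $F$ with $F(0)=1$ and $\int|F|^2e^{-h}d\sigma\leq\pi^2e^{-h(0)}$.
\end{lem}
\begin{proof}
Take $\Phi=h(z)+\log|z|+\log(|t|^2+|z|^2)$ on $\C^2$, and let $B(t)=B_t(0,0)$. Then $1/B(t)$ is the minimum of $\int|F|^2e^{-\Phi}dA$ over entire functions with $F(0)=1$. It depends only on $|t|$, so $\log B(e^s)-s$ is convex in $s\in\R$. As $t\to0^+$, the choice $F=1$ gives $1/B(t)\leq(\pi^2e^{-h(0)}+o(1))/t$, and the mean value inequality on $|z|<t$ gives $B(t)\lesssim t$. The convex function is thus bounded at $-\infty$, hence nondecreasing. So $B(1)\geq e^{h(0)}/\pi^2$.
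\end{proof}

\begin{pro}\label{pi}
If $n=2$ and $S\geq0$, then $\|E_g\|\leq\frac\pi4[S]_1$.
\end{pro}
\begin{proof}
Use a stereographic coordinate $z$ centered at an arbitrary point, and scale $g$ so that $u(0)=0$. Consider the Schwarzian $Q=u_{zz}-u_z^2$ of \cite{OsSt}. By \eqref{flat} and by differentiating the equation,
\[
|E_g|=2e^{-2u}|Q|,\qquad Q_{\bar z}=-\tfrac14K_ze^{2u}.
\]
In particular $Q=O(|z|^{-4})$. Let $\mathcal P$ be the set of polynomials $F$ of degree at most $3$ with $F(0)=1$. The Cauchy--Pompeiu formula for $FQ$ gives
\begin{equation}\label{CP}
|E_g|(0)=\frac1{2\pi}\Big|\int_\C\frac{F\,K_z\,e^{2u}}{z}\,dA\Big|\qquad\text{for every }F\in\mathcal P .
\end{equation}
Since $|K_z|\leq[K]_1/(1+|z|^2)$, it suffices to show that the infimum $I_0$ over $\mathcal P$ of $I(F)=\int|F|e^{2u}d\sigma$ is at most $\pi^2$.

We pass from $L^2$ to $L^1$ as in \cite{BePa}. Given $F_0\in\mathcal P$ and $\delta>0$, the function $h=-2u+\frac12\log(|F_0|^2+\delta^2)$ is subharmonic, because $K\geq0$. It is bounded below and $h(0)\geq0$. Let $F$ be given by Lemma \ref{OT}. As $e^{-h}\gtrsim(1+|z|)^{-7}$, we have $\int_{|z|>1}|F|^2|z|^{-10}dA<\infty$, so $F\in\mathcal P$. By the Cauchy--Schwarz inequality,
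\[
I_0^2\leq I(F)^2\leq\pi^2\big(I(F_0)+\delta I(1)\big).
\]
Letting $\delta\to0$ and $I(F_0)\to I_0$ gives $I_0\leq\pi^2$.
\end{proof}

\begin{remark}\label{best}
The constant $\pi/4$ cannot be lowered below $\sqrt2/3$. Let $k$ be smooth on $\S^2\subset\R^3$, odd in $x_1$ and in $x_2$, and zero near the poles $z=0,\infty$. For the round metric $g_\ep=4\ep^2(1+\ep^2|z|^2)^{-2}|dz|^2$, the symmetry allows us to solve $(\Delta_{g_\ep}+2)w=-k$. Then $g=e^{2tw}g_\ep$ has $K=1+tk+O(t^2)$ in $C^1$. Letting $t\to0^+$ and then $\ep\to0$ in \eqref{CP} with $F=1$, we get $|E_g|(0)/t\to\frac1{2\pi}|\int kz^{-2}dA|$. This tends to $2\sqrt2/3$ when $k$ approaches ${\rm sgn}(x_1x_2)\min(|x_1|,|x_2|)$ with $[k]_1\leq1$, while $[S]_1\leq2t+O(t^2)$.
\end{remark}

\subsection*{Curvature of arbitrary sign}

\begin{pro}\label{two}
If $n=2$, then $\|E_g\|\leq c(\alpha)\|S\|_{C^{0,\alpha}}$.
\end{pro}
\begin{proof}
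Otherwise, after scaling, there is a sequence as in Lemma \ref{blow}.

\emph{Step 1: the limit is a cylinder.} Consider the points of $\C\cup\{\infty\}$ near which the logarithms of the conformal factors of $g_j$, relative to a fixed round metric, are bounded in $C^1$. Let $\Omega$ be the component of this open set that contains $0$. By \eqref{flat} we have local $C^2$ bounds on $\Omega$. Any two subsequential limits are flat and agree near $0$, so they agree on $\Omega$. Thus $g_j\to g_\infty$ in $C^1_{\rm loc}(\Omega)$.

Given $x\in\Omega$, apply Lemma \ref{ode} to $g_j$ in a chart normalized for $g_\infty$ at $x$. It shows that a $g_\infty$-ball about $x$, of radius independent of $x$, is relatively compact in $\Omega$. So $(\Omega,g_\infty)$ is complete, flat and orientable, and it is not a torus. It is therefore a plane or a cylinder. Injective holomorphic maps from $\C$ or $\C^*$ into the sphere are Möbius maps. Hence, after a fixed change of chart, $g_\infty$ is $|dz|^2$ or $\ell^2|dz|^2/|z|^2$. The first metric has $E=0$ and is excluded.

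Inverting and dilating $z$ if necessary, we may assume that $q\notin\overline B_1$. Then
\[
\eta_j:=\|K_j\|_{C^{0,\alpha}(\overline B_1)}\to0,\qquad u_j\to\log\ell-\log|z|\quad\text{in }C^1_{\rm loc}(\overline B_1\setminus\{0\}).
\]
So the curvature concentrating at $0$ is exactly $2\pi$, the borderline value in \cite{BrMe}. We must exclude this without any bound on the area or on $\int|K_j|e^{2u_j}$. We omit the index $j$ from now on.

\emph{Step 2: choice of a scale.} Put $\gamma=1+\alpha/4$. Let $1/\ep$ be the maximum over $\overline B_1$ of $\max(|K|^{1/2}e^u,e^{u/\gamma})$, attained at $\xi$. Then $\ep\to0$ and $\xi\to0$. Let $v(y)=u(\xi+\ep y)-u(\xi)$, so that $|\Delta v|\leq1$. A bar will denote averages over circles. Along a subsequence, one of two cases occurs.

(A) $e^{u(\xi)}=\ep^{-\gamma}$. Then $|K(\xi)|\leq\ep^{\alpha/2}$ and $v\leq0=v(0)$, so $v$ is locally bounded by the Harnack inequality. Put $R=1$.

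(B) $|K(\xi)|e^{2u(\xi)}=\ep^{-2}$. Then $|K(\xi)|\geq\ep^{\alpha/2}$, so $K(\xi+\ep y)/K(\xi)\to1$ and $v\leq o(1)$ locally uniformly. Thus $v$ subconverges in $C^1_{\rm loc}$ to a solution of $-\Delta V=\pm e^{2V}$ with a maximum at $0$. The sign must be $+$, so $K(\xi)>0$. There is $R\geq1$ with $-R\bar V'(R)>1$. Indeed, otherwise $\int e^{2V}\leq2\pi$ and $\bar V(s)\geq\bar V(1)-\log s$ for $s\geq1$, and these contradict each other by Jensen's inequality.

\emph{Step 3: truncation.} Let $w=\min(u,A-\gamma\log|z-\xi|)$. Since $u\leq-\gamma\log\ep$, we can fix $A$, independent of $j$, such that $w=u$ on $B_{2R\ep}(\xi)$ and near $\partial B_{1/2}(\xi)$. With $s=|z-\xi|$ and $K^-=\max(-K,0)$, Kato's inequality gives
\[
-\Delta w\geq-K^-e^{2w}\geq-e^{2A}\big(K^-(\xi)+\eta s^\alpha\big)s^{-2-\alpha/2}.
\]
At $s=1/2$ we have $-s\bar w'(s)\to1$. Integrating over annuli, we find
\[
-s\bar w'(s)\leq1+o(1)+O\big(K^-(\xi)s^{-\alpha/2}\big)\qquad\text{for a.e. }s\le1/2 .
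\]
In case (B) the last term vanishes, and $s=R\ep$ contradicts the choice of $R$. In case (A), another integration gives $\bar w(\ep)\leq(1+o(1))\log(1/\ep)+O(1)$. But $\bar w(\ep)=\gamma\log(1/\ep)+O(1)$ and $\gamma>1$, again a contradiction.
\end{proof}

\section{The estimates in higher dimensions}

Let $n\geq3$, $p=\frac{n+2}{n-2}$, and let $\Gamma$ be the fundamental solution of $-\Delta$. In a chart we write $g=u^{4/(n-2)}|dx|^2$. Then
\[
-\Delta u=ku^p,\qquad k=\frac{n-2}{4(n-1)}S,\qquad u=\Gamma*\mu,\qquad\mu=ku^p\,dx .
\]
Put $\hat\mu=(1+|x|^2)^{-(n-2)/2}\mu$, a measure on $\R^n\cup\{\infty\}$. A fixed change of chart multiplies it by a fixed positive smooth function.

\begin{lem}\label{twopts}
In Lemma \ref{blow}, assume that $n\geq3$ and $S_j\geq0$. Then $\hat\mu_j$ subconverges to a finite measure whose support has at least two points.
\end{lem}
\begin{proof}
The masses are bounded because $u_j(0)=1$. The limit vanishes near $0$, since $u_j$ is bounded there and $k_j\to0$. If it were supported at a single point $y$, then near $0$ the limit of $u_j$ would be $c|x-y|^{2-n}$, or a constant if $y=\infty$. Then $g_\infty$ would be flat, contrary to Lemma \ref{blow}.
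\end{proof}

\subsection*{Below the energy of two spheres}

Let $\mathcal E(g)=\int S^{n/2}dV_g$, which is invariant under dilations of $g$.

\begin{pro}\label{energy}
If $n\geq3$, $S\geq0$ and $\mathcal E(g)\leq(2-\delta)\mathcal E(g_0)$ with $\delta>0$, then $\|E_g\|\leq c(n,\alpha,\delta)\|S\|_{C^{0,\alpha}}$.
\end{pro}
\begin{proof}
Otherwise Lemma \ref{twopts} applies, and we may assume that the two points are finite. Along a subsequence, one of them is the center of a ball $B$ with $\int_BS_j^{n/2}dV_{g_j}\leq(1-\delta/2)\mathcal E(g_0)$. For $\zeta$ supported in $B$,
\[
\int|\nabla(\zeta u_j)|^2=\int k_ju_j^{p-1}(\zeta u_j)^2+\int|\nabla\zeta|^2u_j^2 .
\]
By the Hölder and sharp Sobolev inequalities, the first term on the right is at most $(1-\delta/2)^{2/n}$ times the left side. Take $\zeta=\chi^{(n+2)/2}$, with $\chi$ a cutoff function. Then
\[
\|\zeta u_j\|_{p+1}\lesssim\|\chi^{n/2}u_j\|_2\leq\|\zeta u_j\|_{p+1}^{n/(n+2)}\|u_j\|_{L^1(B)}^{2/(n+2)} .
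\]
The last factor is bounded, since $\hat\mu_j$ is. So $u_j$ is bounded in $L^{p+1}$ near the center of $B$, and $\mu_j\to0$ there because $k_j\to0$. This is a contradiction.
\end{proof}

\subsection*{Dimension three}

\begin{pro}\label{three}
If $n=3$ and $S\geq0$, then $\|E_g\|\leq c\|S\|_{C^4}$.
\end{pro}
\begin{proof}
Otherwise Lemma \ref{twopts} applies to a sequence with $S_j\to0$ in $C^4$. One of the two points differs from $q$. After a fixed change of chart it is the origin, while $q$ and the other point lie outside $\overline B_1$. Omitting $j$, we have
\begin{equation}\label{setup}
\eta:=\|k\|_{C^4(B_1)}\to0,\quad\int\frac{d\mu}{1+|x|}\lesssim1,\quad\mu(B_{1/2})\gtrsim1,\quad\int_{|x|>1}\frac{d\mu}{|x|}\gtrsim1 .
\end{equation}
By the second relation, the mean of $u$ on any ball $B_s(x)\subset B_1$ is $\lesssim1/s$.

\emph{Step 1: a bubble.} Let $\xi$ maximize $(1-|x|)^4ku^4$ on $\overline B_1$. The maximum tends to infinity; otherwise the Harnack inequality would bound $u$ on $B_{1/2}$ along a subsequence, and $\mu(B_{1/2})\to0$. Put $d=1-|\xi|$, $\ep^{-2}=k(\xi)u(\xi)^4$ and $D=d/(2\ep)$. Then $\ep=o(d^2)$, that is, $D^{-2}=o(\ep)$. The functions
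\[
v(y)=\frac{u(\xi+\ep y)}{u(\xi)},\qquad K(y)=\frac{k(\xi+\ep y)}{k(\xi)}
\]
satisfy $-\Delta v=Kv^5$, and $Kv^4\leq16$ on $B_D$. By the Harnack inequality, $v$ is locally bounded above and below. The bound on the means of $u$ now gives $\ep u(\xi)\lesssim1$, so $k(\xi)\gtrsim\ep^2$. Hence $|\nabla^2K|\lesssim\eta$ and $|\nabla^4K|\lesssim\eta\ep^2$ on $B_D$.

We next use the sign of $K$, at the scale introduced by Fefferman and Phong \cite{FePh}. Choose $b\geq1/D$ with $|\nabla^4K|\leq b^4$ on $B_D$ and $b^2=o(\ep)$. Put $a^2=b^2+|\nabla^2K(0)|$, so that $a\to0$. On $B_{1/b}$,
\[
0\leq K(y)+K(-y)\leq2+\nabla^2K(0)(y,y)+b^4|y|^4/12 .
\]
Taking $|y|=1/b$ gives $\nabla^2K(0)\geq-3b^2I$, and so $\Delta K(0)\geq a^2-13b^2$. We also get $0\leq K\leq4$ on $B_{1/a}$, and by interpolation $|\nabla^iK|\lesssim a^i$ there for $i\leq4$.

Thus $K\to1$ locally. By the Liouville theorem, after a fixed translation of $y$, the functions $v$ subconverge in $C^2_{\rm loc}$ to $U=A_0(t^2+|y|^2)^{-1/2}$, where $A_0=\frac1{4\pi}\int U^5$. For $R=c_0/a$, with $c_0$ small and fixed, we have
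\begin{equation}\label{Kest}
\tfrac12\le K\le2,\quad v\leq3,\quad|\nabla^iK|\lesssim a^i\quad\text{on }B_{4R},\qquad\Delta K(0)\geq a^2-13b^2-O(a^3).
\end{equation}

\emph{Step 2: a Pohozaev inequality.} On all of $\R^3$ we have $v=\Gamma*\nu$, with $\nu=Kv^5dy\geq0$. Therefore
\[
y\cdot\nabla v+\frac v2=\int\frac{|y'|^2-|y|^2}{8\pi|y-y'|^3}\,d\nu(y').
\]
Integrate this over $B_r$ against $\nu$, for $r\geq2$. The kernel is antisymmetric, so $B_r\times B_r$ contributes nothing. On the remaining region it is positive, and we keep only $|y|<1$. Integrating by parts on the left side, we obtain
\begin{equation}\label{poh}
\int_{|y|>r}\frac{d\nu}{|y|}\lesssim-\int_{B_r}y\cdot\nabla K\,v^6+r\int_{\partial B_r}Kv^6 .
\end{equation}

\emph{Step 3: $|y|v<2A_0$ on $\overline B_R$ for large $j$.} If not, let $r\leq R$ be the first radius at which $rv(y_*)=2A_0$ for some $|y_*|=r$. Then $r\to\infty$ and $v\lesssim(1+|y|)^{-1}$ on $B_r$. So $\int_{B_r}yv^6\to0$, and
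\[
\int_{B_r}y\cdot\nabla K\,v^6=o(a)+O(a^2)=o(1/r).
\]
By \eqref{poh}, $\int_{|y|>r}d\nu/|y|=o(1/r)$. Hence $\nu(B_{4r}\setminus B_{r/4})\to0$, and by \eqref{Kest} the integral of $v^6$ over this annulus tends to $0$. The usual small energy estimate for the critical equation gives $r^2v^4\to0$ uniformly on $B_{3r}\setminus B_{r/3}$. The Harnack inequality then gives $v\lesssim1/r$ on $B_{2r}\setminus B_{r/2}$.

Now split $rv(y_*)=r\int\Gamma(y_*-y)\,d\nu(y)$ into three parts. The part $|y|<r/2$ tends to $A_0$ by dominated convergence. The part $r/2\leq|y|\leq2r$ is $O(r^{-2})$, and the part $|y|>2r$ is $o(1)$. This contradicts $rv(y_*)=2A_0$.

\emph{Step 4: conclusion.} By Step 3, $|\nabla v|\lesssim R^{-2}$ on $\partial B_{R/2}$. Multiplying the equation by $\nabla v$ and integrating gives
\[
\Big|\int_{B_{R/2}}\nabla K\,v^6\Big|\lesssim\int_{\partial B_{R/2}}(|\nabla v|^2+v^6)\lesssim a^2 .
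\]
As $|\nabla K(y)-\nabla K(0)|\lesssim a^2|y|$, it follows that $|\nabla K(0)|\lesssim a^2$. Taylor's formula and dominated convergence now yield
\[
\int_{B_R}y\cdot\nabla K\,v^6=c_1\Delta K(0)+o(a^2)+O(a^3\log R),\qquad c_1=\frac13\int|y|^2U^6 .
\]
By \eqref{Kest}, the right side of \eqref{poh} at $r=R$ is at most $-c_1a^2+13c_1b^2+o(a^2)$. So $\int_{|y|>R}d\nu/|y|\lesssim b^2=o(\ep)$. On the other hand, $B_R$ corresponds to a subset of $B_1$ in the variable $x$. The last relation in \eqref{setup} thus gives $\int_{|y|>R}d\nu/|y|\gtrsim1/u(\xi)\gtrsim\ep$, a contradiction.
\end{proof}

\section{The uniform equivalence}

We can now prove the main result.

\begin{teo}\label{main}
Let $g$ be a conformal metric on $\S^n$ with scalar curvature $S$, and let $0<\alpha\leq1$ and $\delta>0$. Then $\|E_g\|\leq\mathcal N(S)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $n=2$, with $\mathcal N(S)=c_\alpha[S]_\alpha$. If $S\geq0$, one may take $\mathcal N(S)=\frac\pi4\max|\nabla S|$.
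\item[(b)] $n=3$ and $S\geq0$, with $\mathcal N(S)=c\,\|\nabla S\|_{C^3}$.
\item[(c)] $n\geq3$, $S\geq0$ and $\mathcal E(g)\leq(2-\delta)\mathcal E(g_0)$, with $\mathcal N(S)=c_{n,\alpha,\delta}[S]_\alpha$.
\end{enumerate}
The constants depend only on their subscripts. In each case the map $\phi_\tau$ in \eqref{rep} solves the Christoffel problem for $C_\tau[S]$ whenever
\[
\tau^2>\frac{\max S}{n(n-1)}+2\mathcal N(S).
\]
\end{teo}
\begin{proof}
The last assertion follows from \eqref{lam}, and the explicit bound is Proposition \ref{pi}. Write $[S]$ for $[S]_\alpha$ in cases (a) and (c), and for $\|\nabla S\|_{C^3}$ in case (b). Suppose that $\|E_{g_j}\|>j[S_j]$. Since $S_j$ is positive at a maximum of $\rho_j$, we may scale so that $\max S_j=n(n-1)$. Propositions \ref{two}, \ref{energy} and \ref{three} give $\|E_{g_j}\|\lesssim1+[S_j]$. Hence $\omega_j:=[S_j]\to0$, and $\|E_{g_j}\|$ is bounded.

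By Lemma \ref{comp} and the Liouville theorem, suitable Möbius pullbacks $e^{2\rho_j}g_0$ satisfy $\rho_j\to0$ in $C^1$. We may also assume that $\int\rho_jx\,dV_{g_0}=0$. Indeed, let $\Phi_a$ be the time one flow of $\nabla(a\cdot x)$. The map $a\mapsto\int x\log|\Phi_a'|\,dV_{g_0}$ is a local diffeomorphism at $0$, so Brouwer's theorem gives $a_j\to0$ such that pulling back by $\Phi_{a_j}$ achieves this normalization.

The scalar curvature equation now gives
\[
\|\Delta\rho_j+n\rho_j\|_\infty\lesssim\omega_j+o(1)\|\rho_j\|_{C^1}.
\]
As $\rho_j$ is orthogonal to the kernel of $\Delta+n$, we get $\|\rho_j\|_{C^{1,1/2}}\lesssim\omega_j$. In stereographic coordinates at any point, $f_j=e^{-\rho_j}(1+|x|^2)/2$. Thus $|m_P(1)|\lesssim\omega_j$, and \eqref{flat} gives
\[
\osc_{\partial B_s}\Delta f_j\lesssim\omega_js^{1/2}+\osc_{\partial B_s}S_j\qquad(s\leq1).
\]
Lemma \ref{dini} holds in every chart, so it is unaffected by the pullbacks. It gives $|m_P(0)|\lesssim\omega_j$. Therefore $\|E_{g_j}\|\lesssim\omega_j$, a contradiction.
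\end{proof}

\subsection*{Applications}

\begin{cor}\label{exact}
Let $C:\S^n\to\R_+$ be smooth, and assume one of the following:
\begin{enumerate}
\item $n=2$, $C\leq1/2$ and $\pi\max|\nabla C|<\min C$;
\item $n=2$ and $4c_\alpha[C]_\alpha<\min C$;
\item $n=3$, $C\leq1/2$ and $12c\,\|\nabla C\|_{C^3}<\min C$.
\end{enumerate}
Then taking the horospherical metric is a bijection from the solutions of the Christoffel problem for $C$ onto the solutions of the Nirenberg problem for $S=n(n-1)(1-2C)$. If in addition $C$ is even, it is a Christoffel function if and only if $\min C<1/2$.
\end{cor}
\begin{proof}
Every solution of the Nirenberg problem has $\lambda_n\leq1/2-C+\mathcal N(S)<1/2$. For $n=2,3$, an even function is a scalar curvature function if and only if it is positive somewhere \cite{Mos,EsSc}.
\end{proof}

In the same way, every existence or multiplicity theorem for the Nirenberg problem applies directly to these functions $C$. The estimate also serves for the variant studied in \cite{Ch}, in which $\kappa_i>1$ and the radii are $1/(\kappa_i-1)=\lambda_i-1/2$.

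\begin{cor}
Let $C>0$ satisfy the gradient condition in case 1 or 3 of Corollary \ref{exact}, with no upper bound on $C$. Then every conformal metric of scalar curvature $n(n-1)(1+2C)$ is the horospherical metric of a closed hypersurface with $\kappa_i>1$ whose radii have mean $C$.
\end{cor}
\begin{proof}
We have $\lambda_1\geq1/2+C-\mathcal N(S)>1/2$. This is the condition for such a hypersurface to exist \cite[Section 2]{Ch}.
\end{proof}

\section{Sharpness of the hypotheses}

For $n=2$ one cannot take $\alpha=0$. In stereographic coordinates, let $\rho=|\log\ep|^{-1/2}\chi\,x_1x_2\log(|x|^2+\ep^2)$, with $\chi$ a cutoff function equal to $1$ near $0$. As $\ep\to0$, we have $S\to2$ uniformly and $|E_g|(0)\to\infty$.

For $n\geq3$ we prove failure in a stronger sense. Call a uniformly bounded sequence $S_j$ \emph{degenerating} if each $S_j$ is a scalar curvature function, and $\|E_{g_j}\|\to\infty$ for \emph{every} choice of solutions $g_j$. By \eqref{lam}, this implies that for each fixed $\tau$ the function $C_\tau[S_j]$ is not a Christoffel function when $j$ is large.

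\begin{teo}\label{sharp}\mbox{}
\begin{enumerate}
\item[(i)] On $\S^3$ there is a degenerating sequence of sign-changing functions that converges in $C^\infty$.
\item[(ii)] On $\S^3$ there is a degenerating sequence $S_j\geq0$ that tends to $0$ in $C^{3,\alpha}$ for all $\alpha<1$.
\item[(iii)] For $n\geq4$ there is a degenerating sequence that converges in $C^\infty$ to a positive function. It has solutions with $\mathcal E(g_j)\to2\mathcal E(g_0)$.
\item[(iv)] For $n\geq4$ there are a smooth $S>0$ and metrics $g_j$, all of scalar curvature $S$, with $\|E_{g_j}\|\to\infty$. So no $\tau_0$ depending only on $S$ serves for all solutions.
\end{enumerate}
\end{teo}

By (iii), the number $2$ in Theorem \ref{main}(c) cannot be increased when $n\geq4$.

\subsection*{The examples on $\S^3$}

We use functions that are radial in a stereographic chart, invariant under inversion, nonincreasing in $|x|$ on $B_1$, and positive at $0$. They are even, so they are scalar curvature functions by \cite{EsSc}. For any solution $g=u^4|dx|^2$, formula \eqref{flux} gives
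\begin{equation}\label{J}
J:=\int_{B_1}|x\cdot\nabla S|\,u^6\leq6\int_{\partial B_1}|E_g|\,u^6 .
\end{equation}

\begin{proof}[Proof of (i)]
Let $S_r=r^2-4|x|^2/(1+|x|^2)^2$ with $r\to0$, and let $m=\max_{\partial B_1}u$. By \eqref{J}, $\int_{B_{1/2}}|x|^2u^6\lesssim\|E_g\|m^6$. The function $u$ is subharmonic on $r\leq|x|\leq1/r$. The mean value inequality on balls of radius $r$ gives
\[
|x|u\lesssim\kappa:=(r\|E_g\|)^{1/6}m\qquad\text{on }|x|=2r .
\]
The same argument in the inverted chart gives $u\lesssim\kappa$ on $|x|=1/(2r)$. Comparison with the harmonic function $\kappa(1+1/|x|)$ yields $m\lesssim\kappa$. Thus $\|E_g\|\gtrsim1/r$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $h(s)=\exp(-s^2/(1-s^2))$ for $s<1$ and $h(s)=0$ for $s\geq1$, so that $-sh'\geq2s^2h$. Let $S_r=h(|x|/r)$ on $B_1$, extended by inversion. Put $\mu=\frac18S_ru^5dx$ and $M=\mu(B_r)$. Inverting the chart if necessary, we may assume that $\int_{|x|>1/r}d\mu/|x|\leq M$. Then $u$ is harmonic and $\lesssim M$ on $1/2\leq|x|\leq2$. By \eqref{flat}, $|E_g|u^6\lesssim u|\nabla^2u|+|\nabla u|^2$. So \eqref{J} gives
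\[
J\lesssim\min(M^2,\|E_g\|M^6).
\]
For $s\leq r$ we have $u\geq\mu(B_s)/(8\pi s)$ on $B_s$. Hence $\mu(B_s)\gtrsim s^{-2}\mu(B_s)^5$, that is, $\mu(B_s)\lesssim\sqrt s$. So half of the mass in $B_r$ lies at points where $|x|\gtrsim M^2$ and $u\gtrsim M/|x|$. Consequently
\[
J\geq16r^{-2}\int_{B_r}|x|^2u\,d\mu\gtrsim M^4/r^2 .
\]
It follows that $M\lesssim r$ and $\|E_g\|\gtrsim M^{-2}r^{-2}\gtrsim r^{-4}$. The functions $r^4|\log r|\,S_r$ have the required properties.
\end{proof}

\subsection*{Two bubbles in dimension $n\geq4$}

Write $y=(y_1,y')$, and call a function \emph{symmetric} if it depends only on $|y_1|$ and $|y'|$. Let $U=c_n(1+|z|^2)^{-(n-2)/2}$ solve $-\Delta U=U^p$, and put $Z_0=z\cdot\nabla U+\frac{n-2}2U$ and $Z_1=\partial_1U$. The solutions of $-\Delta Z=pU^{p-1}Z$ in $\dot H^1(\R^n)$ are spanned by $Z_0$ and the $\partial_iU$ \cite{BiEg}. For large $D$ let
\[
z=y-De_1,\quad U_\pm=U(y\mp De_1),\quad W=U_++U_-,\quad\omega=\min\Big\{1,\Big(\frac{1+|z|}D\Big)^{n-2}\Big\}.
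\]
Let $\mathcal K(D,M)$ be the set of positive continuous symmetric functions $K$ with $|K-1|\leq M\omega$ on $H=\{y_1>0\}$.

\begin{lem}\label{LS}
There are $a_*,c_1,c_2>0$, depending only on $n$, with the following property. For each $M$ and all large $D$ there is a map $F:\mathcal K(D,M)\to\R^2$, continuous in the uniform norm, such that:
\begin{enumerate}
\item if $F(K)=0$, then $-\Delta u=Ku^p$ has a positive solution with $\|u-W\|_{\dot H^1}\leq c(M)D^{-n/2}$;
\item if $D\to\infty$ and $D^{n-2}(K-1)\to-a|z'|^2+\beta z_1$ locally uniformly in $z$, then $F(K)\to(c_1(a-a_*),-c_2\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $Z_i=Z_i(z)$ as functions of $y$, so that $|Z_i|\lesssim U_+$. Let $X$ be the space of symmetric functions in $\dot H^1$ that are orthogonal to $Z_0$ and $Z_1$, and let $\Pi$ be the orthogonal projection onto $X$. Put
\[
G=KW^p-U_+^p-U_-^p,\qquad G_i=(KW^{p-1}-U_+^{p-1})Z_i .
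\]
On $H$ we have $U_-\lesssim\omega U_+$. So $|G|$ and $|G_i|$ are $\lesssim\omega U_+^p$ on $H$, and they obey the reflected bound on $-H$. Since $n\geq4$, we have $\omega\leq((1+|z|)/D)^{n/2}$, and therefore
\begin{equation}\label{err}
\|G\|_{2n/(n+2)}+\|G_i\|_{2n/(n+2)}\lesssim D^{-n/2}.
\end{equation}

The operator $L\psi=\psi-\Pi(-\Delta)^{-1}(pW^{p-1}\psi)$ on $X$ is a compact perturbation of the identity. It has a uniformly bounded inverse for large $D$. Indeed, suppose that $\|\psi\|=1$ and $L\psi\to0$ as $D\to\infty$. By \eqref{err} with $K=1$, the same holds with $\Pi$ removed. A weak limit of $\psi(\cdot+De_1)$ then solves $-\Delta Z=pU^{p-1}Z$, is radial in $z'$, and is orthogonal to $Z_0$ and $Z_1$. So it vanishes. Hence $\int W^{p-1}\psi^2\to0$ and $\|\psi\|\to0$, a contradiction.

Moreover, $\|(K-1)W^{p-1}\|_{n/2}\to0$ uniformly in $K$. The contraction principle thus gives $\psi\in X$, continuous in $K$, with $\|\psi\|\lesssim D^{-n/2}$ and
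\[
\Pi\big(u-(-\Delta)^{-1}(K\max(u,0)^p)\big)=0,\qquad u=W+\psi .
\]
Define $F_i(K)=D^{n-2}\int(\Delta u+K\max(u,0)^p)Z_i$ for $i=0,1$. If both numbers vanish, then $u$ solves the equation, and it is positive by the maximum principle.

Expanding in $\psi$ and using $-\Delta Z_i=pU_+^{p-1}Z_i$, we find
\[
D^{2-n}F_i=\int GZ_i+p\int G_i\psi+O(\|\psi\|^2)=\int_HGZ_i+O(D^{1-n}),
\]
because $|\int_{-H}GZ_i|\lesssim\int_H\omega^2U_+^{p+1}\lesssim D^{1-n}$. On $H$ we have $D^{n-2}|GZ_i|\lesssim(1+|z|)^{-n-2}$. In the situation of assertion 2, dominated convergence gives
\[
F_i\to\int(-a|z'|^2+\beta z_1)U^pZ_i+2^{2-n}c_n\,p\int U^{p-1}Z_i .
\]
Integration by parts shows that $\int|z'|^2U^pZ_0$, $\int U^{p-1}Z_0$ and $\int z_1U^pZ_1$ are negative. The other three integrals vanish by parity.
\end{proof}

When $K$ is smooth on $\S^n$, these solutions define smooth metrics on $\S^n$ of scalar curvature $\frac{4(n-1)}{n-2}K$, by Trudinger's regularity theorem \cite{Tru}. We will solve $F=0$ by adjusting $K$, keeping the bubbles fixed.

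\begin{proof}[Proof of (iii)]
Let $\ep=D^{-(n-2)/2}$ and $d=\ep D\leq1$. Let $\zeta=\zeta(|x|)$ be smooth and nondecreasing, zero for $|x|\leq2$ and one for $|x|\geq3$. For $a_*/2\leq a\leq2a_*$ and $|\beta|\leq1$, put
\[
K=\frac{1+P}{1+2P},\qquad P=a(|x'|^2+\zeta x_1^2)-\frac\beta{2D}(1-\zeta)(x_1^2-d^2).
\]
For large $D$ this is a smooth positive function on $\S^n$. At $x=\ep y$ we have $|P|\lesssim\ep^2(1+|z|)^2$, and $\ep^{-2}P\to a|z'|^2-\beta z_1$ locally uniformly. So $K(\ep y)\in\mathcal K(D,M)$ for a fixed $M$, and $F\to(c_1(a-a_*),-c_2\beta)$ uniformly in $(a,\beta)$. By Brouwer's theorem, $F$ vanishes at points $(a_D,\beta_D)\to(a_*,0)$. The resulting metrics have $\mathcal E\to2\mathcal E(g_0)$, and the functions $K$ converge in $C^\infty(\S^n)$ to the function $K_\infty$ given by $P_\infty=a_*(|x'|^2+\zeta x_1^2)$.

We have $x\cdot\nabla P_\infty\geq2P_\infty\geq0$. So $x\cdot\nabla K_\infty$ is nonpositive and not identically zero, and the Kazdan--Warner identity excludes alternative (i) of Lemma \ref{comp}. The finite critical points of $K_\infty$ are zeros of $P_\infty$. There $\Delta P_\infty\geq2a_*(n-1)$, so $\Delta K_\infty<0$. The point at infinity is a nondegenerate minimum. This excludes alternative (ii). Hence no subsequence has solutions with bounded $\|E_g\|$.
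\end{proof}

\begin{proof}[Proof of (iv)]
We superpose perturbations with disjoint supports, as Brendle \cite{Bre} does for the Yamabe equation. For $n\geq5$ let $K_0=1$ and $a_0=a_*$. For $n=4$ let $a_0=0$, and let $K_0$ be smooth, positive and symmetric on $\S^4$, and equal to $1-a_*|x'|^2/x_1^2$ near $\pm e_1$.

Take $d_j$ close to $1$ and strictly decreasing to $1$. Take symmetric cutoff functions $\chi_j$ with small disjoint supports, equal to $1$ near $\pm d_je_1$. On $x_1>0$ put $z^j=D_j(x-d_je_1)/d_j$ and
\[
K=K_0+\sum_j\chi_jD_j^{2-n}\big(-(a_0+\alpha_j)|(z^j)'|^2+\beta_jz^j_1\big),\qquad|\alpha_j|,|\beta_j|\leq t_j,
\]
and extend $K$ symmetrically. The $j$-th term has $C^j$ norm at most $c(j)(t_j+D_j^{-1})$. Fix $t_j>0$ so that this is at most $2^{-j-1}\min K_0$ for all large $D_j$. Then $K$ is smooth and positive. It depends continuously, in the uniform norm, on the parameters in the compact convex set $\mathcal Q=\prod_j[-t_j,t_j]^2$.

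The function $K(d_jy/D_j)$ belongs to $\mathcal K(D_j,M_j)$, with $M_j$ independent of the parameters and of all the $D_i$. Indeed, $|K-1|\lesssim D_j^{2-n}(1+|z^j|)^2$ in a fixed neighborhood of $d_je_1$, and outside it $\omega$ is bounded below. Let $F^j$ be the corresponding value of $F$. By Lemma \ref{LS}, we can choose $D_j$ so large that, on all of $\mathcal Q$,
\[
|F_0^j-c_1\alpha_j|\leq c_1t_j,\qquad|F_1^j+c_2\beta_j|\leq c_2t_j,\qquad c(M_j)D_j^{-n/2}\leq1/j,\qquad D_j\ge j .
\]
The map $(\alpha_j,\beta_j)_j\mapsto(\alpha_j-F_0^j/c_1,\ \beta_j+F_1^j/c_2)_j$ is then continuous from $\mathcal Q$ to itself. By the Schauder--Tychonoff theorem it has a fixed point, at which all the $F^j$ vanish.

This single function $K$ has solutions $g_j$ whose volume measures converge to two atoms, at $\pm e_1$. Neither alternative of Lemma \ref{comp} allows this, so $\|E_{g_j}\|\to\infty$.
\end{proof}

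\bigskip

\noindent{\bf A closing remark:} we have not determined the best constant in Proposition \ref{pi}; by Remark \ref{best} it lies in $[\sqrt2/3,\pi/4]$. The other constants in Theorem \ref{main} come from compactness arguments and are not explicit. The conditions of Corollary \ref{exact} are sufficient for the two problems to coincide, but we do not claim that they are necessary, nor do we characterize the scalar curvature functions themselves.

\end{document}
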